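\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\uk}{{\underline{\kappa}}}

\begin{document}

\title[A short proof of the removability of non-simple SLE]{A short proof of the conformal removability of\\ non-simple Schramm-Loewner evolutions}
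\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa\in(4,8)$ be such that the adjacency graph of the complementary components of an $\SLE_\kappa$ is a.s.\ connected. Kavvadias, Miller and Schoug proved that the range of the curve is then a.s.\ conformally removable. We give a short proof of their theorem. It uses no Liouville quantum gravity, no conformal loop ensembles, no measure on cut points, and no earlier removability theorem. The main observation is that the Gaussian free field in an annulus leaves only finitely many possibilities for the range of the curve in a smaller annulus. Because of this, an estimate with an unspecified random constant automatically holds with a fixed constant at infinitely many scales around every point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parindent 0pt
\setlength{\parskip}{0.2cm plus1mm minus1mm}

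\section{Introduction}

The Schramm-Loewner evolutions $\SLE_\kappa$, $\kappa>0$, are the random curves introduced in \cite{Schramm} to describe interfaces in critical planar models. They are simple when $\kappa\le4$ and fill space when $\kappa\ge8$. For $\kappa\in(4,8)$ the curve touches itself and the boundary, and it cuts the domain into countably many pieces \cite{RS}, which we call \emph{bubbles}.

These curves are also the seams along which Liouville quantum gravity surfaces are conformally welded \cite{Sheffield,DMS}. Such a welding is unique if the seam is \emph{conformally removable}, that is, if every homeomorphism of the plane which is conformal off the seam is conformal everywhere. For $\kappa<4$, removability follows from the H\"older regularity established in \cite{RS} and the theorem of Jones and Smirnov \cite{JS}. The case $\kappa=4$ was settled in \cite{KMS4}. For $\kappa\in(4,8)$ the answer depends on how the bubbles touch. The Sierpinski gasket, whose complementary components touch at single points, is not removable \cite{Gasket}.

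Call two bubbles \emph{adjacent} if their boundaries meet, and let $\CK$ be the set of $\kappa\in(4,8)$ for which the resulting graph is a.s.\ connected. Gwynne and Pfeffer \cite{GP} showed that $\CK$ contains an interval $(4,\kappa_0)$. Liu and Zhuang \cite{LZ} showed that connectivity and removability both fail for $\kappa$ near $8$. The following theorem is due to Kavvadias, Miller and Schoug \cite[Theorem~1.1]{KMS}.

\begin{theorem}\label{thm:main}
Let $\kappa\in\CK$ and let $\eta$ be an $\SLE_\kappa$ in $\h$ from $0$ to $\infty$. Almost surely, every continuous injection $f\colon\h\to\C$ which is holomorphic on $\h\setminus\eta$ is holomorphic on $\h$. In particular, a.s.\ every homeomorphism of $\h$ which is conformal off $\eta$ is conformal, and the range of $\eta$ is conformally removable.
\end{theorem}

The last assertion follows from the first by Morera's theorem applied across $\R$.

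Let us describe the new proof and compare it with the original. The general plan is that of \cite{KMS4,KMS}, and has its roots in \cite{JS}; see also \cite{Detour}. One surrounds each point of $\eta$ by small loops which run through finitely many bubbles and on which the oscillation of $f$ is controlled by its Dirichlet energy. The Gaussian free field (GFF) supplies independence between scales, and the loops show that $f$ is absolutely continuous on lines.

In \cite{KMS} the loops come from a quantitative criterion, \cite[Theorem~8.1]{KMS4}. To verify it, the authors construct a conformally covariant measure on cut points using Liouville quantum gravity, bound all of its moments, and count Whitney squares along hyperbolic geodesics. They also carry the connectivity hypothesis through conformal loop ensembles and radial $\SLE_\kappa(\kappa-6)$ to a larger set which is locally determined by the GFF. Three observations let us omit all of this.

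\begin{itemize}
\item To pass from a bubble to an adjacent one, it is enough that their common boundary has \emph{positive} Hausdorff dimension (Lemma~\ref{lem:gate}). Its exact dimension and its natural measure play no role.
\item Connectivity localizes for topological reasons. By reversibility, a short segment of $\eta$ is again an ordinary $\SLE_\kappa$, and the points at which distant segments meet form a totally disconnected set. As a result, the desired loops exist in every annulus, with \emph{some} finite constant (Proposition~\ref{prop:local}).
\item Nothing needs to be known about that constant. The GFF near an annulus determines a finite list of sets, one of which is the part of $\eta$ in the annulus (Lemma~\ref{lem:list}). The largest \emph{finite} constant on this list is a local function of the field, and it bounds the true constant.
\end{itemize}

Two further ideas are borrowed. Reversibility is used in \cite[Section~5.1]{KMS} to view the common boundary of two bubbles as a set of cut points of a segment of the curve, and we use it in the same way. Lemma~\ref{lem:indep} is a variant of the estimates for the GFF across annuli in \cite{MQ,GMlocal}. We prove it here, and we use no statement from \cite{KMS4,KMS}. We do not recover the results of \cite{KMS} on the cut point measure, which are of independent interest.

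\subsection*{Outline}
Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:det} contains two deterministic lemmas. In Section~\ref{sec:local} we localize the connectivity of the adjacency graph; this is the only place where the assumption $\kappa\in\CK$ enters. In Section~\ref{sec:good} we find good annuli around every point and finish the proof.

\subsection*{Notation}
We write $\h$ for the upper half-plane and $B(z,r)$ for an open disk. A domain is a connected open set, and $\dim$ is Hausdorff dimension. A curve and its range are denoted by the same letter. Throughout, $\kappa\in(4,8)$ is fixed and $\uk=16/\kappa\in(2,4)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schramm-Loewner evolution}
Let $\eta$ be an $\SLE_\kappa$ in $\h$ from $0$ to $\infty$, parameterized by capacity. Let $H_t$ be the unbounded component of $\h\setminus\eta[0,t]$ and let $\phi_t\colon\h\to H_t$ be the inverse of the centered Loewner map. It extends continuously to $\ol\h\cup\{\infty\}$. The law of $\eta$ is scale invariant. The Markov property says that $\eta(t+\cdot)=\phi_t\circ\eta^t$, where $\eta^t$ is an $\SLE_\kappa$ independent of $\eta|_{[0,t]}$; it also holds at stopping times.

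The bubbles are the components of $\h\setminus\eta$. We call a bubble \emph{outer} if its boundary contains a point of $\R\setminus\eta$. We use the following facts.

\begin{enumerate}[(E1)]
\item \emph{Regularity} \cite[Theorems~5.1, 5.2, 6.4, 7.1 and 8.1]{RS}. Almost surely, $\eta$ is continuous and tends to $\infty$, all bubbles are bounded, and compact subsets of $\eta\cap\h$ have upper Minkowski dimension at most $1+\kappa/8$. For each $t$, the map $\phi_t$ is a.s.\ H\"older continuous on bounded sets.
\item \emph{No triple points} \cite[Remark~5.3]{MW}. Almost surely, no point of $\h$ is visited more than twice.
\item \emph{Reversibility} \cite[Theorem~1.1]{IG3}. With $\iota(z)=-1/z$, the time-reversal of $\iota\circ\eta$ is an $\SLE_\kappa$ from $0$ to $\infty$, up to parameterization.
\item \emph{Duality} \cite[Theorem~1.4]{IG1}, \cite[Lemma~2.1 and Figure~2.5]{MW}. The left and right boundaries $\eta_L,\eta_R$ of $\eta$ are simple curves from $0$ to $\infty$. They avoid $(0,\infty)$ and $(-\infty,0)$, respectively. The outer bubbles are the components of $\h\setminus\eta_L$ to the left of $\eta_L$ and the components of $\h\setminus\eta_R$ to the right of $\eta_R$. Given $\eta_L$, the curve $\eta_R$ is an $\SLE_\uk(-\uk/2;\uk-4)$ in the domain to the right of $\eta_L$, with force points on either side of $0$.
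\item \emph{Boundary intersection} \cite[Theorem~1.6]{MW}. An $\SLE_\uk(-\uk/2)$ with a single force point at $0^-$ a.s.\ meets $(-\infty,0)$ in a set of dimension $1-(4-\uk)^2/(2\uk)>0$.
\end{enumerate}

\subsection{Segments of the curve}\label{subsec:segments}
Fix rationals $s,r>0$. By (E3), the reversal $\zeta$ of $\iota\circ\eta^s$, parameterized by capacity, is an $\SLE_\kappa$. Write $\zeta(r+\cdot)=\phi^\zeta_r\circ\wt\eta$ using the Markov property. Let $t>s$ be the time of $\eta$ which corresponds to the time $r$ of $\zeta$, and set
\[ \phi=\phi_s\circ\iota\circ\phi_r^\zeta,\qquad D=\phi(\h). \]
Then $\wt\eta$ is an $\SLE_\kappa$, the map $\phi$ is conformal on $\h$ and continuous on $\ol\h\cup\{\infty\}$, and $\phi\circ\wt\eta$ traverses $\eta|_{[s,t]}$ backwards. The domain $D$ is a component of $\h\setminus(\eta[0,s]\cup\eta[t,\infty))$.

We call $[s,t]$ a \emph{segment}, with \emph{data} $(\phi,D,\wt\eta)$. There are countably many segments, so any a.s.\ property of $\SLE_\kappa$ holds for all of the curves $\wt\eta$ at once. Since $r\mapsto t$ is a homeomorphism onto $(s,\infty)$, the pairs $(s,t)$ are dense in $\{0<s<t\}$. We record two properties of a segment.

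\begin{enumerate}[(P1)]
\item We have $\eta\cap D=\phi(\wt\eta\cap\h)$. A point of $\eta\cap\h$ belongs to $D$ if and only if it is visited only during $(s,t)$.
\item A bubble $U$ which meets $D$ lies in $D$, and $\phi^{-1}(U)$ is a bubble of $\wt\eta$. It is an outer bubble if $\diam U>\diam\eta[s,t]$.
\end{enumerate}

For (P1), note that $\eta[s,t]\subseteq\ol D$ and $\partial D\subseteq\R\cup\eta[0,s]\cup\eta[t,\infty)$. For the last claim of (P2), note that if $\phi^{-1}(U)$ is not outer then its boundary lies in $\wt\eta$, so that $\partial U\subseteq\eta[s,t]$.

\subsection{Space-filling SLE and the Gaussian free field}\label{subsec:sf}
Let $\chi=2/\sqrt{\uk}-\sqrt{\uk}/2$ and let $h$ be a whole-plane GFF modulo $2\pi\chi$. Concretely, one takes a whole-plane GFF with mean zero on some circle and adds an independent uniform element of $[0,2\pi\chi)$; the choice of circle does not affect the law modulo $2\pi\chi$. Let $\xi\colon\R\to\C$ be the associated whole-plane space-filling $\SLE_\kappa$ from $\infty$ to $\infty$ \cite[Sections~1.2.3 and~4.3]{IG4}, \cite[Section~1.4.1]{DMS}. We parameterize it so that $\xi(0)=0$ and $\area\xi[s,t]=t-s$, and we write $P_t=\xi(-\infty,t]$. By a \emph{similarity} we mean a map $\theta(z)=z_0+rz$ with $r>0$.

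\begin{enumerate}[(S1)]
\item The curve $\xi$ is continuous and onto, tends to $\infty$ in both time directions, and visits each point finitely often (for the last fact see \cite[Section~6]{GHM}). It is a.s.\ determined by $h$. For a similarity $\theta$, the field $h\circ\theta$ has the law of $h$, and its curve is $\theta^{-1}\circ\xi$ up to an affine change of time.
\item \emph{Locality} \cite[Lemma~2.4]{GMS}. The \emph{excursions} of $\xi$ in a bounded open set $G$ are the paths $\xi(u+\cdot)|_{[0,v-u]}$, where $(u,v)$ is a component of $\xi^{-1}(G)$. The set of these excursions is a.s.\ determined by the restriction of $h$ to any fixed neighborhood of $\ol G$. Nothing is asserted about their order.
\item \emph{Chordal SLE inside $\xi$} \cite[Section~1.4.1]{DMS}, \cite[Section~2.3.2]{GMchar}. Let $\Omega$ be a component of $\C\setminus P_0$, chosen as a measurable function of $P_0$. It is bounded and simply connected. There are times $0\le T_0<T_1$ with $\xi[T_0,T_1]=\ol\Omega$ and $\xi^{-1}(\Omega)\subseteq(T_0,T_1)$. Given $\Omega$ and its two marked boundary points, $\xi|_{[T_0,T_1]}$ is a chordal space-filling $\SLE_\kappa$. That is, it is obtained from an ordinary chordal $\SLE_\kappa$ curve $\eta$ in $\Omega$ by inserting a loop with range $\ol U$ at the moment when each bubble $U$ is cut off. These loops occupy pairwise disjoint intervals $[b_U,e_U]\subseteq(T_0,T_1)$.
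\end{enumerate}

In the setting of (S3), put $\CT=[T_0,T_1]\setminus\bigcup_U(b_U,e_U)$. Then
\begin{equation}\label{eq:sf}
\eta=\xi(\CT),\qquad \xi(b_U)=\xi(e_U),\qquad \partial U\subseteq P_{b_U}.
\end{equation}
If $t\in(T_0,T_1)$ lies in none of the intervals $[b_U,e_U)$, then $\Omega\setminus P_t$ is the domain in which $\eta$ continues to grow, so it is connected.

\subsection{Plane topology and conformal maps}
We need three classical facts.
\begin{enumerate}[(C1)]
\item Removing a relatively closed, totally disconnected set from a planar domain leaves it connected \cite[Chapter~IV]{HW}.
\item If $\h$ is the union of two domains, then their intersection is connected. This follows from the Mayer-Vietoris sequence.
\item If $\psi$ maps the unit disk conformally onto a Jordan domain and $E$ is a Borel subset of the unit circle, then $\dim\psi(E)\ge\frac12\dim E$ \cite[(0.4)]{Makarov}.
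\end{enumerate}

\section{Deterministic estimates}\label{sec:det}

\begin{definition}\label{def:linked}
Let $W\subseteq\C$ be open and let $X$ be a set with $X\cap W$ closed in $W$. A \emph{test function} on $W$ is a continuous $f\colon W\to\C$ which is holomorphic on $W\setminus X$ and satisfies $\int_{W\setminus X}|f'|^2\le1$.

Two points $x,y\in W\setminus X$ are \emph{linked in $W$} if there is a constant $C<\infty$ such that, for every test function $f$, some path $\gamma$ in $W$ from $x$ to $y$ has $\diam f(\gamma)\le C$.

For an annulus $A$, the \emph{loop constant} is
\[ \Lambda(A,X)=\sup_f\,\inf_\gamma\,\diam f(\gamma)\in[0,\infty], \]
where $f$ ranges over test functions on $A$ and $\gamma$ over closed paths which wind once around $A$.
\end{definition}

These notions are conformally invariant and depend only on the part of $X$ in $W$ or $A$. Being linked in $W$ is an equivalence relation, and it persists when $W$ is enlarged. Points in the same component of $W\setminus X$ are linked, since test functions have uniformly bounded derivatives on any compact subset of $W\setminus X$.

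If every two points of $W\setminus X$ are linked in $W$ for every domain $W\subseteq A$, and $X$ has empty interior, then $\Lambda(A,X)<\infty$. Indeed, choose $x,y\notin X$ in the right and left halves of $A$. Join them once in $A$ slit along the downward radius and once in $A$ slit along the upward radius. The two paths form a loop which winds once around $A$.

\subsection{A removability criterion}
We fix the annuli
\[ \mathbf A=\{1<|z|<2\},\qquad A_j=\{z:\big||z|-\tfrac32\big|<\tfrac{j+1}{20}\},\quad 0\le j\le5. \]
A \emph{square of generation $k\ge0$} is a closed square $Q$ of the grid $10^{-k}\Z^2$. Let $\ell_Q=10^{-k}$, let $z_Q$ be its center, and put $\theta_Q(z)=z_Q+\ell_Qz$. Then $Q\subseteq B(z_Q,\ell_Q)$. Also $B(z_{Q'},2\ell_{Q'})\subseteq B(z_Q,\ell_Q)$ whenever $Q'\subsetneq Q$, so the annuli $\theta_Q(\mathbf A)$ of nested squares are disjoint.

\begin{lemma}\label{lem:criterion}
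Let $X$ be a relatively closed subset of a domain $\Omega$, all of whose compact subsets have upper Minkowski dimension less than $2$. Suppose that, for some $M<\infty$, every point of $X$ lies in infinitely many squares $Q$ with $\Lambda(\theta_Q(A_0),X)\le M$. Then every continuous injection $f\colon\Omega\to\C$ which is holomorphic off $X$ is holomorphic.
\end{lemma}

\begin{proof}
Fix a closed rectangle $R$ with sides parallel to the axes and a compact neighborhood $K\subseteq\Omega$ of $R$. Let $\nu(B)=\int_{B\setminus X}|f'|^2=\area f(B\setminus X)$, so that $\nu(K)<\infty$. Let $\CG_k$ be the set of squares of generation $k$ which meet $X\cap R$ and satisfy both $B(z_Q,2\ell_Q)\subseteq K$ and $\Lambda(\theta_Q(A_0),X)\le M$.

For $Q\in\CG_k$ there is a loop $\gamma$ around $\theta_Q(A_0)$ with $\diam f(\gamma)\le(M+1)\nu(\theta_Q(A_0))^{1/2}$. The square $Q$ lies in a bounded component $G$ of $\C\setminus\gamma$. Since $f$ is an open map, $\partial f(G)\subseteq f(\gamma)$, and hence $\diam f(Q)\le\diam f(\gamma)$. The annuli of one generation have bounded overlap, and $|\CG_k|=O(10^{dk})$ for some $d<2$. The Cauchy-Schwarz inequality therefore gives
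\[ \sum_k\sum_{Q\in\CG_k}\ell_Q\diam f(Q)\le C\sum_k10^{-k}|\CG_k|^{1/2}\nu(K)^{1/2}<\infty. \]

By Fubini's theorem, a.e.\ horizontal or vertical line $L$ satisfies
\[ \sum_k\ \sum_{Q\in\CG_k,\ Q\cap L\neq\emptyset}\diam f(Q)<\infty\qquad\text{and}\qquad\int_{(L\cap R)\setminus X}|f'|<\infty. \]
Each point of $L\cap R\cap X$ lies in infinitely many of the squares in this sum. Thus $f(L\cap R\cap X)$ has zero one-dimensional Hausdorff measure $\mathcal H^1$. For $x,y\in L\cap R$ we obtain
\[ |f(x)-f(y)|\le\mathcal H^1(f([x,y]))\le\int_{[x,y]\setminus X}|f'|. \]
So $f$ is absolutely continuous on a.e.\ line. As $X$ has zero area, $f$ belongs to $W^{1,2}$ in the interior of $R$ and $\ol\partial f=0$ a.e. Weyl's lemma completes the proof.
\end{proof}

\subsection{Crossing a set of positive dimension}
The next lemma is an elementary form of Beurling's theorem on radial limits of functions of finite Dirichlet energy \cite{Beurling}. Let $S=(-2,2)\times(0,2)\subseteq\h$.

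\begin{lemma}\label{lem:gate}
Let $\psi_1,\psi_2\colon\ol S\to\C$ be H\"older continuous, and suppose that both map $S$ conformally into $W\setminus X$. If $E=W\cap\psi_1([-1,1])\cap\psi_2([-1,1])$ has positive dimension, then $\psi_1(i)$ and $\psi_2(i)$ are linked in $W$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a H\"older exponent for both maps and fix $0<\delta<\dim E$. The $\delta$-dimensional Hausdorff content $c$ of $E$ is positive. The constants below do not depend on the test function $f$.

Put $g_j=f\circ\psi_j$, so that $\int_S|g_j'|^2\le1$. For a closed dyadic interval $J\subseteq[-1,1]$ of length $|J|\le1$, let $m_j(J)$ be $|J|$ times the maximum of $|g_j'|$ on the box $J\times[|J|/2,|J|]$. The $|J|/4$-neighborhoods of these boxes lie in $S$ and have bounded overlap. The mean value inequality thus gives $\sum_Jm_j(J)^2\le C$.

Call $J$ \emph{$j$-heavy} if $m_j(J)^2>\lambda|J|^{\alpha\delta}$. Then
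\[ \sum_{j=1}^2\ \sum_{J\ j\text{-heavy}}(\diam\psi_j(J))^\delta\le C'\sum_{j=1}^2\ \sum_{J\ j\text{-heavy}}|J|^{\alpha\delta}\le\frac{2CC'}{\lambda}. \]
Fix $\lambda>2CC'/c$. The sets $\psi_j(J)$ in this sum cannot cover $E$. So there are $x_1,x_2\in[-1,1]$ with $\psi_1(x_1)=\psi_2(x_2)\in W$ such that $x_j$ lies in no $j$-heavy interval.

Consider the path which runs horizontally from $i$ to $x_j+i$ and then vertically down to $x_j$. Its image under $g_j$ has length at most $2\lambda^{1/2}\sum_{k\ge0}2^{-k\alpha\delta/2}$. The images of these two paths under $\psi_1$ and $\psi_2$ join up to form the required path in $W$.
\end{proof}

\section{Local connectivity}\label{sec:local}

In this section $\eta$ is an $\SLE_\kappa$ in $\h$, and linking is defined with $X=\eta$. Our goal is the following statement.

\begin{proposition}\label{prop:local}
Let $\kappa\in\CK$. Almost surely, for every domain $W\subseteq\h$, every two points of $W\setminus\eta$ are linked in $W$.
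\end{proposition}

We first show that double points can be avoided (Lemma~\ref{lem:double}). We then show that adjacent bubbles are linked near each common boundary point, first for outer bubbles (Lemma~\ref{lem:outer}) and then in general (Lemma~\ref{lem:contact}). These three lemmas hold for every $\kappa\in(4,8)$.

\subsection{Double points}
For $\epsilon>0$, let $Z_\epsilon$ be the set of points of $\h$ which $\eta$ visits at two times differing by at least $\epsilon$.

\begin{lemma}\label{lem:double}
Almost surely, every $Z_\epsilon$ is closed in $\h$ and totally disconnected.
\end{lemma}

\begin{proof}
Let $F=\{v\ge\epsilon:\eta(v)\in\h\cap\eta[0,v-\epsilon]\}$, so that $Z_\epsilon=\eta(F)$. Since $\eta$ is continuous and tends to $\infty$, the map $\eta\colon F\to\h$ is proper. It is injective by (E2). Hence it is a homeomorphism onto a closed subset of $\h$. Finally, $F$ contains no interval. Otherwise we would have $\eta[v,v']\subseteq\eta[0,v]$ for some $v<v'$, whereas the capacity is strictly increasing.
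\end{proof}

\subsection{Adjacent bubbles}
We say that bubbles $U,V$ are \emph{linked at} $p\in\h$ if, for every open $N$ with $p\in N\subseteq\h$, some point of $U\cap N$ is linked in $N$ to some point of $V\cap N$.

\begin{lemma}\label{lem:outer}
Almost surely, the following hold.
\begin{enumerate}[(i)]
\item The sets $\partial U\cap\R$, for outer bubbles $U$, are pairwise disjoint non-degenerate intervals.
\item If $p\in\h$ is visited exactly once and lies on the boundaries of distinct outer bubbles $U$ and $V$, then $U$ and $V$ are linked at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Proof of (i).} By (E4), an outer bubble is bounded by an excursion of $\eta_L$ or $\eta_R$ away from $\R$ and by a component of $\R\setminus\eta$. It thus suffices to recall why $\eta\cap\R$ has no isolated point. By scaling, it accumulates at $0$ from both sides. An isolated point $y>0$ would be the first point of $[x,\infty)$ hit by $\eta$, for some rational $x$. The strong Markov property at that hitting time shows that $\eta\cap\R$ accumulates at $y$ from the right. The case $y<0$ is symmetric.

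\emph{Step 2. The set $\partial U\cap\partial V$ has positive dimension in every neighborhood of $p$.} Distinct excursions of a simple curve do not meet in $\h$. So one of $U,V$ is to the left of $\eta_L$ and the other is to the right of $\eta_R$, and $\partial U\cap\partial V$ coincides with $\eta_L\cap\eta_R$ near $p$.

The domain to the right of $\eta_L$ is a Jordan domain in the sphere. Map it conformally to $\h$, fixing $0$ and $\infty$. Then $\eta_L$ goes to $(-\infty,0]$, and $\eta_R$ goes to an $\SLE_\uk(-\uk/2;\uk-4)$ curve $\gamma$. By (C3), it is enough to show that every open interval $I\subseteq(-\infty,0)$ which meets $\gamma$ does so in a set of positive dimension.

For rational $x<0$, let $\tau_x$ be the first time that $\gamma$ hits $(-\infty,x]$. Since $\gamma$ is simple and tends to $\infty$, it visits the points of $\gamma\cap(-\infty,0)$ from right to left. Thus $\gamma(\tau_x)\in I$ for some $x$. At time $\tau_x$ the left force point coincides with the driving function and the right one does not. Apply the centered Loewner map at this time. By the strong Markov property and Girsanov's theorem, the law of the remaining curve, up to a positive stopping time, is absolutely continuous with respect to that of the curve in (E5).

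For the latter curve, the dimension of the part of $(-\infty,0)$ hit by time $t$ increases with $t$, and by scaling its law does not depend on $t$. It therefore equals the positive number in (E5) for every $t>0$. The inverse Loewner map takes $(-\infty,0)$ diffeomorphically onto $(-\infty,\gamma(\tau_x))$, and the claim follows.

\emph{Step 3. Proof of (ii).} Take a real point $x\in\partial U\setminus\eta$, say $x>0$. Then $U$ is cut off exactly at the first time $\sigma$ that $\eta$ hits $[x,\infty)$. In other words, $U\subseteq H_q$ for $q<\sigma$ and $\partial U\subseteq\eta[0,\sigma]\cup\R$. Since $\eta(\sigma)\in\R$, the visit to $p$ occurs before $\sigma$. The same applies to $V$. So there is a rational time $q$, later than the visit to $p$, with $U,V\subseteq H_q$. Given $N$, choose a disk $B\subseteq N$ about $p$ which misses $\eta[q,\infty)$. Then $B\cap H_q$ is disjoint from $\eta$.

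Let $w\in\partial U\cap B$. Then $w\notin H_q$, so $w=\phi_q(y)$ for some real $y$ in the closure of $\phi_q^{-1}(U)$. Choose rationals $c,r$ with $|y-c|<r$ and $r$ small, and set $\psi(z)=\phi_q(c+rz)$. Then $w\in\psi([-1,1])$. The set $\psi(S)$ is connected, lies in $B\cap H_q$ and meets $U$, so it lies in $U\cap B$. The same construction works for $V$.

It follows that $\partial U\cap\partial V\cap B$ is covered by countably many sets $\psi_1([-1,1])\cap\psi_2([-1,1])$ with $\psi_1(S)\subseteq U\cap B$ and $\psi_2(S)\subseteq V\cap B$. By Step~2, one of these sets meets $B$ in positive dimension. The maps $\psi_j$ are H\"older continuous by (E1), so Lemma~\ref{lem:gate} applies.
\end{proof}

\begin{lemma}\label{lem:contact}
Almost surely, if $U,V$ are distinct bubbles and $p\in\partial U\cap\partial V$, then $p\in\h$ and $U,V$ are linked at $p$.
\end{lemma}

\begin{proof}
Note that $p\in\eta$. We treat in turn the cases in which $p\in\h$ is visited once, $p\in\h$ is visited twice, and $p\in\R$. All segments in this proof are taken so short that their images have diameter less than $\min(\diam U,\diam V)$.

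\emph{Step 1. Points of $\h$ visited once.} Take a segment which contains the visit in its interior. By (P1) and (P2), $p\in D$, and $\phi^{-1}(U)$ and $\phi^{-1}(V)$ are outer bubbles of $\wt\eta$. Apply Lemma~\ref{lem:outer}(ii) to $\wt\eta$ at $\phi^{-1}(p)$ and use conformal invariance.

\emph{Step 2. Points of $\h$ visited twice do not occur.} Suppose that $p$ is visited at times $t_1<t_2$. Take disjoint segments $I_1,I_2$ which contain these times in their interiors, with data $(\phi_j,D_j,\wt\eta_j)$. (In this step the subscript of $\phi_j$ labels the segment.) Let $x_j$ be the position of $\wt\eta_j$ at the time corresponding to $t_j$. By (P1), $p\notin D_j$, so $x_j\in\R$.

Say that $U$ is \emph{attached to $t_j$} if there are points $p_n\in\partial U\cap\h$ all of whose visiting times converge to $t_j$. In that case $p_n\in D_j$ for large $n$ and $\phi_j^{-1}(p_n)\to x_j$. By (P2), $\phi_j^{-1}(U)$ is then an outer bubble of $\wt\eta_j$ with $x_j$ on its boundary. By Lemma~\ref{lem:outer}(i), $U$ and $V$ cannot both be attached to $t_1$. We will show that they are.

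Fix $\epsilon<t_2-t_1$. If $p_n\in\eta\setminus Z_\epsilon$ and $p_n\to p$, then the visiting times of $p_n$ accumulate only at $t_1$ and $t_2$, by (E2). Along a subsequence, all of them converge to the same one of these two times.

If $B$ is a small disk about $p$, then $B\setminus Z_\epsilon$ is connected by Lemma~\ref{lem:double} and (C1). It meets both $U$ and $V$, so it meets $\partial U$. Hence $U$ is attached to $t_1$ or to $t_2$.

Suppose that $U$ is attached to $t_2$. By Lemma~\ref{lem:outer}(i), the boundary of $\phi_2^{-1}(U)$ contains non-degenerate real intervals $J_n$ shrinking to $x_2$. By the reflection principle, $\phi_2$ is not constant on $J_n$. So $\phi_2(J_n)$ is a non-trivial connected subset of $\partial U\cap\partial D_2$, and it contains a point $p_n\notin Z_\epsilon$. We have $p_n\to p$, so $p_n\in\h$ for large $n$. Since $p_n\notin D_2$, it is visited outside the interior of $I_2$. Its visiting times must therefore converge to $t_1$.

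Thus $U$ is attached to $t_1$ in either case. By symmetry so is $V$, which is a contradiction.

\emph{Step 3. Real points do not occur.} By (E3), no bubble has $0$ on its boundary, since $\iota$ would send it to an unbounded bubble. Suppose that, with positive probability, two bubbles share a real boundary point $y\ne0$. By scaling, for each $\delta>0$ this happens with positive probability for some $|y|<\delta$.

Choose deterministic $t,\delta>0$ such that $\phi_t([-\delta,\delta])\subseteq\h$ with positive probability. This is possible because $\phi_t(0)=\eta(t)$. By independence, with positive probability this inclusion holds and two bubbles of $\eta^t$ share a boundary point $y$ with $0<|y|<\delta$. Then $\phi_t(y)\in\h$ is on the boundaries of two bubbles of $\eta$. It is visited both during $[0,t]$ and after time $t$, contrary to Step~2.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}\

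\emph{Step 1. Domains which contain the curve.} Let $N\subseteq\h$ be a domain containing $\eta\cap\h$. We claim that all points of $N\setminus\eta$ are linked in $N$.

Every bubble has a boundary point in $\eta\cap\h$, and so meets $N$. Given a bubble $U$, the union of $N$ with all of the other bubbles is therefore a domain, and together with $U$ it covers $\h$. By (C2), $U\cap N$ is connected, so its points are linked to each other in $N$. If $U$ and $V$ are adjacent, then $U\cap N$ is linked to $V\cap N$ by Lemma~\ref{lem:contact}. The claim follows because the adjacency graph is connected.

Since $\kappa\in\CK$, the claim holds a.s.\ for all $N$ simultaneously. It thus also holds for the curve $\wt\eta$ of every segment.

\emph{Step 2. General domains.} Let $x,y\in W\setminus\eta$. Choose a domain $W'\ni x,y$ with compact closure in $W$. Choose $\epsilon>0$ so that, if a time interval of length at most $2\epsilon$ has an image which meets $W'$, then this image lies in $W$.

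We show that each $p\in W'\setminus Z_\epsilon$ has a neighborhood whose points off $\eta$ are all linked in $W$. This is clear if $p\notin\eta$. Otherwise, all visits to $p$ lie in the interior of a segment $[s,t]$ of length at most $2\epsilon$. Then $p\in D$ by (P1), and $\eta[s,t]\subseteq W$. The connected set $\wt\eta$ lies in one component of the relatively open set $\{z\in\ol\h:\phi(z)\in W\}$. The intersection $N$ of this component with $\h$ is a domain containing $\wt\eta\cap\h$. By Step~1 and conformal invariance, $\phi(N)\subseteq W$ is a neighborhood of the required kind.

Since $\eta$ has empty interior, each $p\in W'\setminus Z_\epsilon$ determines in this way a single equivalence class, and the class is locally constant in $p$. By Lemma~\ref{lem:double} and (C1), the set $W'\setminus Z_\epsilon$ is connected. It contains $x$ and $y$, so these points are linked in $W$. \qed

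\section{Good annuli}\label{sec:good}

From now on $h$, $\xi$, $\Omega$ and $\eta$ are as in Section~\ref{subsec:sf}, so that $\eta$ is a chordal $\SLE_\kappa$ in the random domain $\Omega$. By conformal invariance it suffices to prove Theorem~\ref{thm:main} for this curve. A \emph{local functional} is a universally measurable function $\Phi$, with values in $[0,\infty)$, of a distribution on $A_4$ modulo $2\pi\chi$.

\begin{proposition}\label{prop:functional}
Let $\kappa\in\CK$. There is a local functional $\Phi$ such that, for each similarity $\theta$, a.s.\ on the event $\theta(\mathbf A)\subseteq\Omega$ we have
\[ \Lambda(\theta(A_0),\eta)\le\Phi(h\circ\theta). \]
\end{proposition}

We prove this in Section~\ref{subsec:list}. In Section~\ref{subsec:indep} we show that a local functional is very unlikely to be large on many disjoint annuli, and in Section~\ref{subsec:end} we combine the two statements.

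\subsection{Finitely many candidates}\label{subsec:list}
We first need a way to recognize the bubbles from $\xi$ alone. Call an interval $[s,t]$ \emph{sealed} if
\[ \xi[s,t]\cap\xi[t,\infty)\subseteq P_s. \]

\begin{lemma}\label{lem:sealed}
For each bubble $U$ and each $s\in[b_U,e_U]$, the interval $[s,e_U]$ is sealed. Conversely, each sealed interval $[s,t]\subseteq(T_0,T_1)$ with $s<t$ lies in some $[b_U,e_U]$.
\end{lemma}

\begin{proof}
Because $\xi$ is parameterized by area, $\xi[t,t']\cap P_t$ has zero area for all $t<t'$. In particular, after time $t$ the curve never enters the interior of $P_t$. So $\xi[e_U,\infty)$ misses $U$. The first claim follows, since $\xi[s,e_U]\subseteq\ol U$ and $\partial U\subseteq P_s$ by \eqref{eq:sf}.

For the converse, put $s'=e_U$ if $s\in[b_U,e_U)$ for some $U$, and put $s'=s$ otherwise. We must show that $t\le s'$. Suppose that $t>s'$. The set $H=\Omega\setminus P_{s'}$ is connected. Both $\xi[s',t]$ and $\xi[t,T_1]$ meet $H$, since they are subsets of $\ol\Omega$ of positive area and $\partial\Omega\subseteq P_{s'}$. The closed sets $\xi[s,t]$ and $\xi[t,\infty)$ cover $H$. They are disjoint in $H$ because $[s,t]$ is sealed. This contradicts the connectedness of $H$.
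\end{proof}

\begin{lemma}\label{lem:list}
There is a deterministic rule which assigns to the set of excursions of $\xi$ in $A_3$ a finite family $\CX$ of relatively closed subsets of $A_0$, in such a way that $\eta\cap A_0\in\CX$ whenever $\mathbf A\subseteq\Omega$.
\end{lemma}

\begin{proof}
\emph{Step 1. The rule.} Let $\CE$ be the set of excursions in $A_3$ which meet $\ol{A_2}$. It is finite by (S1). Cut the time interval of each of them into the least number of equal closed subintervals whose images have diameter less than $1/20$. Call these subintervals \emph{cells}.

Suppose that we are also told the order in which the excursions in $\CE$ occur. Every visit to a point of $A_2$ takes place during one of them. So, for each cell $I=[u,v]$ with $\xi(I)\subseteq A_2$, we can decide which subintervals of $I$ are sealed. Define
\[ \CT_I=I\setminus\bigcup\{(s,t):[s,t]\subseteq I\text{ is sealed}\},\qquad e_I=\sup\{t\in I:[u,t]\text{ is sealed}\}. \]
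Let $R$ be the finite set consisting of the points $\xi(e_I)$. For each cell $I=[u_I,v_I]$ whose image meets $A_0$, choose
\begin{equation}\label{eq:choice}
b_I\in\{u_I,v_I\}\cup\big(I\cap\xi^{-1}(R)\big).
\end{equation}
There are finitely many choices by (S1). Form the closure in $A_0$ of
\[ A_0\cap\bigcup_I\xi\big(\CT_I\cap(u_I,b_I]\big). \]
Let $\CX$ consist of the sets obtained in this way from all orderings of $\CE$ and all choices \eqref{eq:choice}.

\emph{Step 2. One of the candidates is correct.} Assume that $\mathbf A\subseteq\Omega$ and use the true ordering. All cells then lie in $(T_0,T_1)$. Fix a cell $I=[u,v]$ whose image meets $A_0$, so that $\xi(I)\subseteq A_1$. Put $b=\max(u,b_U)$ if $v\in(b_U,e_U)$ for some bubble $U$, and put $b=v$ otherwise. We claim that
\begin{equation}\label{eq:cell}
\CT\cap(u,v]=\CT_I\cap(u,b].
\end{equation}
A time in the left side is at most $b$, and it belongs to $\CT_I$ by the second part of Lemma~\ref{lem:sealed}. Conversely, let $t\in(u,b]$ and suppose that $t\in(b_V,e_V)$ for some bubble $V$. Then $e_V\le v$ by the definition of $b$. So $[\max(u,b_V),e_V]$ is a sealed subinterval of $I$ with $t$ in its interior, and $t\notin\CT_I$. This proves \eqref{eq:cell}.

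It remains to check that $b$ is allowed in \eqref{eq:choice}. If $b\notin\{u,v\}$, then $b=b_U$ for a bubble with $e_U>v$, and $\xi(e_U)=\xi(b)\in A_1$. Hence $e_U\in(u',v']$ for some cell $I'=[u',v']$ with $\xi(I')\subseteq A_2$. Since $I'$ comes after $I$, we have $b_U<u'<e_U$. By Lemma~\ref{lem:sealed}, the interval $[u',e_U]$ is sealed and no $[u',t]$ with $e_U<t\le v'$ is sealed. Therefore $e_{I'}=e_U$ and $\xi(b)\in R$.

Every time at which $\xi$ is in $A_0$ lies in $(u,v]$ for one of the cells just considered. Since $\eta=\xi(\CT)$, it follows from \eqref{eq:cell} that $\eta\cap A_0\in\CX$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:functional}]
By (S2), the family $\CX$ is a.s.\ a function of $h|_{A_4}$. Define
\[ \Phi=\max\{\Lambda(A_0,X):X\in\CX,\ \Lambda(A_0,X)<\infty\}, \]
and put $\Phi=0$ if this set is empty or if $\CX$ is undefined. Then $\Phi$ is always finite. It is universally measurable, because the only uncountable quantifiers in its definition, over test functions and over sealed intervals, are projections of Borel sets in Polish spaces.

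The proof of Lemma~\ref{lem:list} used only pathwise properties of $(\xi,\Omega,\eta)$, and these are preserved by similarities. So, by (S1), a.s.\ on the event $\theta(\mathbf A)\subseteq\Omega$, the set $\theta^{-1}(\eta)\cap A_0$ belongs to the family $\CX$ of the field $h\circ\theta$. Its loop constant is finite, by Proposition~\ref{prop:local} and the observation following Definition~\ref{def:linked}. It is therefore at most $\Phi(h\circ\theta)$.
\end{proof}

\subsection{Independence across annuli}\label{subsec:indep}

\begin{lemma}\label{lem:indep}
For each local functional $\Phi$ and each $p>0$ there is $M<\infty$ with the following property. If $\theta_1,\dots,\theta_n$ are similarities such that the annuli $\theta_k(\mathbf A)$ are disjoint, then
\[ \p[\Phi(h\circ\theta_k)>M\text{ for all }k]\le p^n. \]
\end{lemma}

\begin{proof}
Let $\|g\|_\nabla^2=\frac1{2\pi}\int|\nabla g|^2$. Let $h^0$ be a zero-boundary GFF on $\mathbf A$ and put $\epsilon=\p[\Phi(h^0)>M]$. Since $\Phi$ is finite, $\epsilon\to0$ as $M\to\infty$.

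Normalize $h$ on a circle away from the annuli. By the Markov property, $h=\Fh+\sum_kh_k$, where the $h_k$ are zero-boundary GFFs on the annuli $\theta_k(\mathbf A)$, the distribution $\Fh$ is harmonic on these annuli, and all of the terms are independent. The events $F_k=\{\Phi(h\circ\theta_k)>M\}$ are thus conditionally independent given $\Fh$. Set
\[ Y_k=\frac1{2\pi}\int_{\theta_k(A_5)}|\nabla\Fh|^2,\qquad Y=\sum_kY_k. \]
By scale and translation invariance, $\E[Y_k]$ is a finite constant $c$ which does not depend on the similarities.

Fix a smooth function $\psi$ supported in $A_5$ and equal to $1$ on $A_4$. Let $c_k\in2\pi\chi\Z$ be a nearest element to the mean of $\Fh\circ\theta_k$ on $A_5$, and put $g_k=\psi\cdot(\Fh\circ\theta_k-c_k)$. The Poincar\'e inequality gives $\|g_k\|_\nabla^2\le C(1+Y_k)$ for a constant $C\ge1$. Given $\Fh$, the field $h\circ\theta_k$ has the same law as $h^0+g_k$ on $A_4$, modulo $2\pi\chi$. The Cameron-Martin formula and the Cauchy-Schwarz inequality yield
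\[ \p[F_k\mid\Fh]\le\epsilon^{1/2}e^{\|g_k\|_\nabla^2/2}\le\epsilon^{1/2}e^{C(1+Y_k)/2}. \]
The left side is at most $1$, so we may raise the right side to the power $1/(2C)$. Multiplying over $k$ and taking expectations,
\[ \p\Big[\bigcap_kF_k\Big]\le\big(\epsilon^{1/(4C)}e^{1/4}\big)^n\,\E[e^{Y/4}]. \]

The field $h$ is a standard Gaussian for the norm $\|\cdot\|_\nabla$, and $\Fh$ is an orthogonal projection of it. Restricting a gradient to a subset does not increase this norm. So $Y$ is the squared norm of the image of a standard Gaussian under a linear contraction. It therefore has the law of $\sum_j\lambda_jN_j^2$, where the $N_j$ are independent standard normal variables, $0\le\lambda_j\le1$, and $\sum_j\lambda_j=\E[Y]=cn$. Hence
\[ \E[e^{Y/4}]=\prod_j(1-\lambda_j/2)^{-1/2}\le e^{cn/2}. \]
It remains to choose $M$ so that $\epsilon^{1/(4C)}e^{1/4+c/2}\le p$.
\end{proof}

\subsection{Completion of the proof}\label{subsec:end}

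\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ be given by Proposition~\ref{prop:functional}, and let $M$ be given by Lemma~\ref{lem:indep} with $p=1/200$. Call a square $Q$ \emph{bad} if $\Phi(h\circ\theta_Q)>M$.

For a fixed square $Q_0$ there are $100^n$ chains $Q_0\supset Q_1\supset\dots\supset Q_n$ of squares of consecutive generations. The annuli along such a chain are disjoint. So the probability that $Q_1,\dots,Q_n$ are all bad for some chain is at most $2^{-n}$. It follows that a.s.\ no infinite chain consists only of bad squares, and hence every point of $\C$ lies in infinitely many squares which are not bad.

If the point is in $\Omega$, then all but finitely many of these squares satisfy $\theta_Q(\mathbf A)\subseteq\Omega$. For them, Proposition~\ref{prop:functional} gives $\Lambda(\theta_Q(A_0),\eta)\le M$. By (E1), and since conformal maps are locally Lipschitz, compact subsets of $\eta\cap\Omega$ have upper Minkowski dimension at most $1+\kappa/8<2$. Thus Lemma~\ref{lem:criterion} applies to $X=\eta\cap\Omega$. Mapping $\Omega$ conformally onto $\h$ gives the theorem.
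\end{proof}

\end{document}
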